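\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,a4wide,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\hk}{\mathsf p}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[Construction and scaling limits of ASIP]{The asymmetric inclusion process on large scales: construction, hydrodynamics, the KPZ equation and the current}
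\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the asymmetric inclusion process ASIP$(q,k)$ on $\Z$ and prove that it converges to the KPZ equation, which answers two questions of Corwin, Shen and Tsai. For fixed small asymmetry and time going to infinity, we determine the current to third order in the asymmetry. We also prove the Euler hydrodynamic limit of ASIP beyond shocks, for arbitrarily slowly vanishing asymmetry, and the hydrodynamic limit of dynamic ASIP. The proofs use neither attractiveness nor stationary measures.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the large-scale behaviour of the asymmetric inclusion process (ASIP) of Carinci, Giardin\`a, Redig and Sasamoto \cite{CGRS} and of its dynamic version, due to Wagenaar \cite{Wa}. Both were derived from the quantum algebra $\mathcal U_q(\mathfrak{su}(1,1))$ in order to have asymmetric transport models that can be analysed by duality. Whole hierarchies of duality functions are now available, but the basic probabilistic questions have remained open. Corwin, Shen and Tsai \cite[Section 5]{CST} asked whether ASIP can be constructed on $\Z$, and whether it converges to the KPZ equation. The hydrodynamic limit of dynamic ASIP was asked for in \cite[Section 1.1]{Wa}. We solve these three problems. We then go past the time scale of the KPZ equation, and show that this equation still determines the current when the asymmetry is small but fixed and time tends to infinity.

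For exclusion processes, the route from duality to scaling limits is G\"artner's microscopic Hopf--Cole transformation \cite{Gar}. It leads to the KPZ equation for ASEP \cite{BG,ACQ} and ASEP$(q,j)$ \cite{CST}, and to a linear stochastic PDE for dynamic ASEP \cite{CGM}. These proofs rely on a bounded number of particles per site. ASIP has such a transformation as well \cite{CGRS,CST}, but its rates grow exponentially in the occupation numbers. Moreover, ASIP is not attractive and its translation-invariant stationary measures are unknown. The closest results for related models avoid these difficulties in different ways. Redig and Wagenaar \cite{RW} obtain the diffusive hydrodynamic limit of the (dynamic) asymmetric Brownian energy process from an exact mapping to a symmetric process. No such mapping is known for ASIP. Gabriel \cite{Gab} studies the fluctuations of a weakly asymmetric inclusion process in equilibrium. The KPZ limits of sticky Brownian motions \cite{DDP} and of the KMP model \cite{BC} concern random linear evolutions.

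Let us describe the results. Write $q=e^{-\e}$. Theorem \ref{thm:exist} constructs ASIP on $\Z$ for all $q$ and $k$ and every configuration of finite upper density. The limit theorems are listed in Table \ref{tab}. The last of them says that at density $\rho$, with $\chi=\rho(\rho+k)$, the long-time current equals
\begin{equation}\label{eq:j}
j_\e(\rho)=2k\chi\,\e+\Big(\frac{k(2k^2-1)}{3}\,\chi+\frac{2(k^2-1)}{3k}\,\chi^2\Big)\e^3
\end{equation}
up to $o(\e^3)$. The part $-2\chi^2\e^3/(3k)$ is invisible to the mean of the Hopf--Cole transform. It is the constant $-1/24$ of the KPZ equation. The closest analogue that we know is Nakashima's theorem on directed polymers at high temperature \cite{Na}. There the evolution is linear and monotone in the initial condition, and ASIP has neither property.

\begin{table}[h]
\begin{tabular}{|l|l|l|l|l|}\hline
Process & Asymmetry & Space, time & Limit & Result\\ \hline
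dynamic ASIP & $\e=\sigma/M$ & $M$, $M^2$ & equation \eqref{eq:pde} & Theorem \ref{thm:dyn}\\ \hline
ASIP & $N^{-1}\ll\e\ll1$ & $N$, $N/\e$ & inviscid Burgers & Corollary \ref{cor:euler}\\ \hline
ASIP & $\e\to0$ & $\e^{-2}$, $\e^{-4}$ & KPZ equation & Theorem \ref{thm:kpz}\\ \hline
ASIP & $\e$ small, fixed & $t\to\infty$ & current \eqref{eq:j} & Theorem \ref{thm:current}\\ \hline
\end{tabular}\vspace{0.1cm}
\caption{Scaling limits of (dynamic) ASIP.}\label{tab}
\end{table}

The method rests on one observation. The Hopf--Cole transform $Z$ is increasing in space, and its quadratic variation at a bond is bounded by the product of the two \emph{different} increments of $Z$ next to that bond. This product can be absorbed by a quadratic correction term whose kernel is flat across the diagonal. As a result we can bound positive and negative moments of weighted sums of $Z$ uniformly over all initial configurations (Proposition \ref{prop:key}), without ever estimating an occupation number.

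\subsection{Outlook}
We do not prove that the current converges for fixed $q$. We only show that it is eventually confined to an interval of length $o(\e^3)$. The Euler limit and the $t^{1/3}$ fluctuations at fixed $q$ remain open. We take the parameter $k$ to be the same at all sites, and we do not address the question of \cite{Wa} about a multispecies ASIP.

\subsection{Outline of the paper}
Section \ref{sec:results} defines the processes, derives the Hopf--Cole transformation and states the theorems. ASIP on $\Z$ is constructed in Section \ref{sec:exist}. The central moment estimate is proven in Section \ref{sec:key}. We apply it to the hydrodynamic limits in Section \ref{sec:hydro}, to the KPZ equation in Section \ref{sec:kpz} and to the current in Section \ref{sec:current}. Two appendices contain estimates for the discrete heat equation.

\subsection{Preliminaries and notations}\label{sec:prelim}
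We fix $k>0$ and write $q=e^{-\e}$ with $\e>0$. The case $q>1$ follows by reversing the order of sites. Put
\[
[a]=\frac{\sinh(\e a)}{\sinh\e},\qquad Af(x)=[k]\big(f(x+1)+f(x-1)\big)-[2k]f(x).
\]
Thus $A=[k]\Delta-\kappa$, where $\Delta$ is the discrete Laplacian and $\kappa=2[k](\cosh\e k-1)\sim k^3\e^2$. The $L^n(\PP)$-norm is $\|\cdot\|_n$. Constants $c,C>0$ may depend on $k$ and may change from line to line.

Let $\hk_T$ be the centered Gaussian density of variance $2kT$, let $\beta>0$ and let $\dot{\mathcal W}$ be space-time white noise. We use the following facts about the stochastic heat equation
\begin{equation}\label{eq:she}
\partial_T\cZ=k\,\partial_X^2\cZ+\beta\,\cZ\dot{\mathcal W},\qquad \cZ(0,\cdot)=\mu,
\end{equation}
where $\mu$ is a nonnegative measure with $\int e^{-a|X|}\dd\mu<\infty$ for some $a$.
\begin{itemize}
\item There is a unique continuous mild solution $\cZ^\mu$ on $(0,\infty)\times\R$ such that $\|\cZ^\mu(T,X)\|_2\le C(\hk_T*\mu)(X)$ on bounded time intervals \cite{CD}.
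\item We have $\cZ^\mu(T,X)=\int\cG(T,X;Y)\mu(\mathrm dY)$ for a continuous, strictly positive random field $\cG$ with mean $\hk_T(X-Y)$ \cite{AJRS}.
\item Let $\Lambda=\beta^4/(48k)$. For every $R>0$, almost surely,
\begin{equation}\label{eq:shape}
\lim_{T\to\infty}\frac1T\sup_{|X|,|Y|\le RT}\Big|\log\frac{\cG(T,X;Y)}{\hk_T(X-Y)}+\Lambda T\Big|=0 .
\end{equation}
This is the shape theorem of \cite{JRS} when $k=\frac12$, $\beta=1$ and $\Lambda=\frac1{24}$. The general case follows by scaling.
\end{itemize}

\section{ASIP, dynamic ASIP and their scaling limits}\label{sec:results}
\subsection{Definition}
A configuration $\eta$, with $\eta_x\in\Z_{\ge0}$, is encoded by a height function $h$ satisfying
\[
h(x)-h(x-1)=2\eta_x+k .
\]
Bond $x$ joins the sites $x$ and $x+1$. A particle that crosses it to the left raises $h(x)$ by $2$, and one that crosses it to the right lowers $h(x)$ by $2$. We denote the rate of $h(x)\to h(x)\pm2$ by $r_x^\pm$ and the generator by $\cL$. A bond is called closed if both its rates are replaced by zero.

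\begin{Definition}[\cite{CGRS,Wa}]
ASIP$(q,k)$ has the rates
\[
r_x^+=q^{\eta_x-\eta_{x+1}-k+1}[\eta_{x+1}][\eta_x+k],\qquad
r_x^-=q^{\eta_x-\eta_{x+1}+k-1}[\eta_x][\eta_{x+1}+k].
\]
Dynamic ASIP, in its left version with boundary value $\lambda\ge0$, lives on the sites $1,\dots,M$. The bonds $0$ and $M$ are closed, $h(0)=\lambda$, and
\begin{align*}
r_x^+&=[\eta_{x+1}][\eta_x+k]\frac{[h(x)-\eta_x][h(x+1)-\eta_{x+1}]}{[h(x)][h(x)+1]},\\
r_x^-&=[\eta_x][\eta_{x+1}+k]\frac{[h(x-1)+\eta_x][h(x)+\eta_{x+1}]}{[h(x)][h(x)-1]},
\end{align*}
with $r_x^-=0$ if $\eta_x=0$.
\end{Definition}

\subsection{The Hopf--Cole transformation}
Take $\alpha=0$ for ASIP and $\alpha=1$ for dynamic ASIP, and define
\[
F(h)=e^{\e h}+\alpha e^{-\e h},\qquad Z(x)=F(h(x)),\qquad u(x)=Z(x)-Z(x-1)>0 .
\]
The rate of quadratic variation of $Z(x)$ is
\[
\Gamma_x=\sum_\pm r_x^\pm\big(F(h(x)\pm2)-F(h(x))\big)^2 .
\]
Part (i) of the next lemma is a form of the duality with one dual particle \cite{CGRS,CST,Wa}.

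\begin{lemma}\label{lem:HC}
At a bond $x$ that is not closed, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\cL Z(x)=AZ(x)$.
\item If $\e\le1$, then $\Gamma_x\le Cu(x)u(x+1)$.
\item For ASIP we have $u(x)\ge(1-q^k)Z(x)$ and $r_x^\pm\le C_qZ(x+1)/Z(x)$. Moreover, with $z^\pm(x)=Z(x)-q^{\pm k}Z(x-1)\ge0$,
\[
\Gamma_x=q^{k+1}z^-(x)z^+(x+1)+q^{-k-1}z^+(x)z^-(x+1).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $h=h(x)$, $\varsigma=2\sinh\e$, $G(h)=e^{\e h}-\alpha e^{-\e h}$ and $\Pi(z)=(z-Z(x-1))(Z(x+1)-z)$. For both processes,
\[
r_x^\pm=\frac{\Pi(F(h\pm k))}{\varsigma^2G(h)G(h\pm1)},\qquad F(h\pm2)-F(h)=\pm\varsigma\,G(h\pm1).
\]
For $\alpha=0$ the first formula is a substitution of $Z(x-1)/Z(x)=q^{2\eta_x+k}$. For $\alpha=1$ it follows from $F(a)-F(b)=\varsigma^2[\frac{a+b}2][\frac{a-b}2]$. Hence
\[
\cL Z(x)=\frac{\Pi(F(h+k))-\Pi(F(h-k))}{\varsigma\,G(h)},\qquad
\Gamma_x=\sum_\pm\frac{G(h\pm1)}{G(h)}\,\Pi(F(h\pm k)).
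\]
Part (iii) can be read off from these formulas. For (i), use $\Pi(z)-\Pi(z')=(z-z')(Z(x-1)+Z(x+1)-z-z')$ together with
\[
F(h+k)-F(h-k)=\varsigma[k]G(h),\qquad F(h+k)+F(h-k)=2\cosh(\e k)Z(x).
\]
For (ii), let $d_\pm=|F(h\pm k)-F(h)|=2\sinh(\e k/2)G(h\pm k/2)$. Then $d_-\le u(x)$ and $d_-\le d_+\le u(x+1)$. Since $h\ge k$ when $\alpha=1$, we also have $d_+\le Cd_-$ and $G(h\pm1)\le CG(h)$. Finally, $0\le\Pi(F(h+k))\le(u(x)+d_+)u(x+1)$ and $0\le\Pi(F(h-k))\le u(x)(u(x+1)+d_-)$.
\end{proof}

\subsection{ASIP on the infinite lattice}
Let $\mathcal H$ be the set of height functions on $\Z$ with $\|h\|=\sup_x|h(x)|/(1+|x|)<\infty$. These correspond to the configurations of finite upper density. For each bond $x$ and each sign, take an independent Poisson process of unit intensity on $(0,\infty)^2$. By a \emph{solution} we mean an adapted process $h_t$ with $\sup_{s\le t}\|h_s\|<\infty$ for all $t$, whose coordinates are right-continuous step functions, and in which $h(x)$ jumps by $\pm2$ exactly at those points $(t,r)$ of the corresponding Poisson process for which $r\le r_x^\pm(h_{t-})$.

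\begin{theorem}[Construction]\label{thm:exist}
For all $q\in(0,1)$, $k>0$ and $h_0\in\mathcal H$ there is an almost surely unique solution with the ASIP rates. It is a Markov process on $\mathcal H$. On any bounded region of space-time it coincides, with probability tending to one as $N\to\infty$, with the process in which the bonds $|x|>N$ are closed.
\end{theorem}
\begin{proof}See Section \ref{sec:exist}.\end{proof}

From now on, ASIP means this process. By uniqueness, its evolution commutes with translations and with adding a constant to $h$.

\subsection{Hydrodynamic limits}
The next theorem compares ASIP at all times with the deterministic function
\[
\bar h_t=\e^{-1}\log\big(e^{tA}e^{\e h_0}\big).
\]

\begin{theorem}\label{thm:uniform}
There are $c,C>0$, depending only on $k$, with the following property. Let $m\ge1$, $m\e\le c$, $b\ge0$ and $h_0\in\mathcal H$. Fix $t$ and $x$, and suppose that $|\bar h_t(y)-\bar h_t(x)|\le m|y-x|+b$ for all $y$. Then for all $r>0$,
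\[
\PP\big(\e|h_t(x)-\bar h_t(x)|\ge r\big)\le C\exp\big(\e b+Cm^4\e^4t-r/2\big).
\]
\end{theorem}
The hypothesis holds for all $t$ and $x$ if $|h_0(y)-h_0(x)|\le m|y-x|+b$ for all $x,y$.

\begin{corollary}[Euler limit of ASIP]\label{cor:euler}
Let $\e=\e_N\to0$ and $N\e_N\to\infty$. Suppose that $|h^N_0(x)|\le C(N+|x|)$ and that $h_0^N(\lfloor NX\rfloor)/N$ converges pointwise to a continuous function $H_0$. Then for $T>0$ and $X\in\R$, in probability,
\[
\frac1Nh^N_{NT/\e}(\lfloor NX\rfloor)\longrightarrow H(T,X)=\sup_{Y\in\R}\Big(H_0(Y)-\frac{(X-Y)^2}{4kT}\Big)-k^3T .
\]
\end{corollary}
This is the Hopf--Lax formula. It says that the density $\rho=(\partial_XH-k)/2$ is the entropy solution of $\partial_T\rho=2k\,\partial_X(\rho(\rho+k))$.

\begin{theorem}[Hydrodynamic limit of dynamic ASIP]\label{thm:dyn}
Fix $\sigma>0$. Consider dynamic ASIP on $M$ sites with $\e=\sigma/M$ and $\lambda=\lambda_M\ge0$. Suppose that $h_0(\lfloor MX\rfloor)/M\to H_0(X)\in\R$ for $X=0$, for $X=1$ and for almost all $X\in(0,1)$. Then for every $T>0$, in probability,
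\[
\max_{0\le x\le M}\big|M^{-1}h_{M^2T}(x)-H(T,x/M)\big|\to0 .
\]
Here $H\ge0$ is defined by the requirement that $z=2\cosh(\sigma H)$ is the bounded solution of $\partial_Tz=k\partial_X^2z-k^3\sigma^2z$ on $[0,1]$ with initial and Dirichlet data given by $2\cosh(\sigma H_0)$. In particular,
\begin{equation}\label{eq:pde}
\partial_TH=k\,\partial_X^2H+k\sigma\coth(\sigma H)\big((\partial_XH)^2-k^2\big).
\end{equation}
\end{theorem}
These three results are proven in Section \ref{sec:hydro}.

\begin{remark}\leavevmode
\begin{itemize}
\item No local equilibrium is assumed. In Theorem \ref{thm:dyn}, a positive fraction of all particles may even start on one site.
\item Equation \eqref{eq:pde} has the same form as the equation of \cite{RW} for the dynamic asymmetric Brownian energy process, except for the term $-k^2$.
\end{itemize}
\end{remark}

\subsection{The KPZ equation}
Fix a density $\rho>0$ and put
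\[
m=2\rho+k,\quad \beta^2=2(m^2-k^2)=8\chi,\quad \nu=2[k](\cosh\e m-\cosh\e k),\quad v=2[k]\sinh\e m .
\]
Define
\[
U_t(x)=\exp\big(\e h_t(x)-\e mx-\nu t\big).
\]
We give the point $(t,x)$ the macroscopic time $T=\e^4t$ and the \emph{position} $X=\e^2(x+vt)$. Let $\cZ^\e(T,X)=U_t(x)$, interpolated linearly in $X$, and let $\mu_T^\e=\e^2\sum_xU_t(x)\delta_{\e^2(x+vt)}$.

\begin{theorem}[KPZ limit]\label{thm:kpz}
Let $h_0^\e\in\mathcal H$ be such that $\mu^\e_0\to\mu$ vaguely as $\e\to0$, and $\sup_\e\int e^{-a|X|}\dd\mu_0^\e<\infty$ for some $a>0$. Then $\cZ^\e$ converges in law to the solution $\cZ^\mu$ of \eqref{eq:she}, uniformly on compact subsets of $(0,\infty)\times\R$. If $\mu\ne0$, then $\log\cZ^\e$ converges in the same sense to $\log\cZ^\mu$, the Hopf--Cole solution of
\[
\partial_T\mathsf h=k\,\partial_X^2\mathsf h+k(\partial_X\mathsf h)^2+\beta\dot{\mathcal W}.
\]
\end{theorem}
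\begin{proof}See Section \ref{sec:kpz}.\end{proof}

\begin{remark}\leavevmode
\begin{itemize}
\item By Skorokhod's representation theorem, the result extends to random initial data for which $\mu_0^\e$ converges in law and $\int e^{-a|X|}\dd\mu_0^\e$ is tight. This includes i.i.d.\ occupation numbers with mean $\rho$ and finite variance.
\item Let $\eta_x=n>\rho$ for $x\le0$, let $\eta_x=0$ for $x>0$, and choose $e^{\e h_0(0)}=2\rho(n-\rho)/(n\e)$. Then $\mu=\delta_0$. By \cite{ACQ}, the variable $(\log\cZ^\e(T,0)+\Lambda T)/(12\Lambda T)^{1/3}$ tends to the GUE Tracy--Widom law when first $\e\to0$ and then $T\to\infty$.
\end{itemize}
\end{remark}

\subsection{The current at fixed asymmetry}
We now take the two limits in the opposite order. Let $J_t=\frac12(h_t(0)-h_0(0))$ be the net number of particles that have crossed bond $0$ to the left.

\begin{theorem}[Current]\label{thm:current}
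For all $\rho,\delta>0$ there is an $\e_0>0$ with the following property. If $\e<\e_0$ is fixed and the initial configuration satisfies $n^{-1}\sum_{x=1}^n\eta_{\pm x}\to\rho$ for both signs, then
\[
\lim_{t\to\infty}\PP\big(|J_t/t-j_\e(\rho)|>\delta\e^3\big)=0,
\]
where $j_\e(\rho)$ is given by \eqref{eq:j}.
\end{theorem}
\begin{proof}See Section \ref{sec:current}.\end{proof}

\begin{remark}\leavevmode
\begin{itemize}
\item The theorem applies to every spatially ergodic initial law of density $\rho$, so in particular to any such law that is stationary.
\item For flat initial data the theorem gives $\e(h_t-\bar h_t)\approx-\Lambda\e^4t$. Hence the order $\e^4t$ in Theorem \ref{thm:uniform} cannot be improved.
\item The part of \eqref{eq:j} that is linear in $\rho$ agrees with the drift $[k](q^{-k}-q^k)$ of a single particle. The formal substitution $k=-1$ gives the expansion of the ASEP current $(q^{-1}-q)\rho(1-\rho)$.
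\end{itemize}
\end{remark}

\section{Construction of ASIP on $\Z$}\label{sec:exist}
Following Harris \cite{Ha}, we cut the lattice at bonds that are not used during $[0,T]$. Since the rates are unbounded, such bonds cannot be found by inspecting the Poisson processes locally. We find them with a submartingale instead.

In this section, constants may depend on $q$. A \emph{process} is either a solution, or the finite-state chain obtained by closing the bonds $|x|>N$.

\begin{lemma}\label{lem:apriori}
For every process and every integer $n\ge1$,
\[
\E\sup_{s\le t}Z_s(x)^n\le\sum_{j\ge0}\frac{(C_nt)^j}{j!}Z_0(x+j)^n .
\]
\end{lemma}
\begin{proof}
Let $f_t(x)$ be the left-hand side for the process stopped when $\|h_s\|$ exceeds $R$. By Lemma \ref{lem:HC}(iii), the size of an upward jump of $Z(x)^n$ times its rate is at most $C_nZ(x+1)^n$. Thus $f_t(x)\le f_0(x)+C_n\int_0^tf_s(x+1)\dd s$. Because of the stopping, $f$ grows at most exponentially in $x$. Iterate the inequality and let $R\to\infty$.
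\end{proof}

It follows that $\cM_t(x)=Z_t(x)-Z_0(x)-\int_0^t\cL Z_s(x)\dd s$ is a square-integrable martingale, whose bracket grows at rate $\Gamma_x\le CZ(x+1)^2$. Different bonds never jump simultaneously, so these martingales are orthogonal. For a solution we also get $\E Z_t=e^{tA}Z_0$.

\begin{lemma}\label{lem:block}
Let $h$ and $h'$ be two processes with the same initial state and the same Poisson processes. With probability at least $1-C/n$, each of the intervals $[n,2n]$ and $[-2n,-n]$ contains a bond at which neither process jumps during $[0,T]$. The constant depends only on $q,k,T$ and $\|h_0\|$.
\end{lemma}
\begin{proof}
Let $b=\e\|h_0\|$ and $K=14b$. Call $x$ good if $Z_0(x+j)\le e^{Kj}Z_0(x)$ for all $j\ge0$. If $|x|\le2n$ and $x$ is not good, then for some $y>x$,
\[
K(y-x)<\e\big(h_0(y)-h_0(x)\big)\le b(6n+y-x),
\]
so that $y-x\le n$. Going from left to right, we cover all these bonds by disjoint intervals $[x,y)$ of this type. Their total length is at most $\e(h_0(3n)-h_0(-2n))/K\le n/2$. Hence the set $I$ of good bonds in either interval of the lemma has at least $n/2$ elements.

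Let $S=Z+Z'$ and let $\tau_x$ be the first time at which one of the two processes jumps at $x$. By Lemma \ref{lem:HC} there is a constant $C_0$ such that $S(y)$ has drift at most $C_0S(y+1)$, and $\tau_x$ has intensity at most $C_0S_t(x+1)/Z_0(x)$. The second bound uses that $Z(x)=Z'(x)=Z_0(x)$ before $\tau_x$. For $x\in I$ define
\[
a_j(t)=\frac{(C_0(T-t))^j}{j!},\qquad\Phi_x(t)=\sum_{j\ge1}a_j(t)\frac{S_t(x+j)}{Z_0(x)},\qquad\psi_x(t)=\mathbf 1_{\tau_x>t}\,e^{-\Phi_x(t)} .
\]
Since $a_j'=-C_0a_{j-1}$, the drift of $\Phi_x$ is at most $-C_0S_t(x+1)/Z_0(x)$. So it compensates the intensity of $\tau_x$. The process $\Phi_x$ does not jump at time $\tau_x$, and by convexity of the exponential,
\begin{align*}
\psi_x(T)-\psi_x(0)&\ge-\int_0^T\psi_x(t-)\big(\mathrm d\Phi_x(t)+\mathrm d\mathbf 1_{\tau_x\le t}\big)\\
&\ge-\int_0^T\psi_x(t-)\dd\mathcal N_t(x)-\sum_{j\ge1}\int_0^T\frac{a_j(t)\psi_x(t-)}{Z_0(x)}\dd(\cM_t+\cM'_t)(x+j),
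\end{align*}
where $\mathcal N(x)$ is the martingale part of $\mathbf 1_{\tau_x\le t}$.

Now sum over $x\in I$. By orthogonality, the first integrals add up to a variable of $L^2$-norm at most $|I|^{1/2}$. For fixed $j$, the second integrals are orthogonal as well. By Lemma \ref{lem:apriori} and goodness, their sum has norm at most $Ca_j(0)e^{Kj}|I|^{1/2}$, which is summable in $j$. Goodness also gives $\psi_x(0)\ge c$. Therefore
\[
\#\{x\in I:\tau_x>T\}=\sum_{x\in I}\psi_x(T)\ge c|I|-\mathcal R,\qquad\|\mathcal R\|_2\le C|I|^{1/2},
\]
and Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Between two bonds that do not jump, a process is a finite-state chain determined by its initial state and the Poisson points. So two processes with no closed bond in $[-2n,2n]$ agree on $[0,T]\times[-n,n]$ with probability at least $1-C/n$. This proves uniqueness.

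It also shows that the finite chains, restricted to a bounded region, form a Cauchy sequence in probability for the discrete metric. Their limit is adapted and obeys the jump rule. With probability at least $1-C/n$, it has a bond without jumps in each of the two intervals of Lemma \ref{lem:block}. The Borel--Cantelli lemma along $n=2^i$ and the monotonicity of $h_t(x)$ in $x$ give $\sup_{t\le T}\|h_t\|<\infty$. Hence the limit is a solution. It is a measurable function of $h_0$ and the Poisson processes, so the Markov property follows from uniqueness.
\end{proof}

\section{Moments of the Hopf--Cole transform}\label{sec:key}
Call $w\colon\Z\to(0,\infty)$ \emph{$\theta$-regular} if $|\log w(x+1)-\log w(x)|\le\theta$ for all $x$. This property is preserved by sums and translations, and hence by $e^{tA}$.

\begin{proposition}\label{prop:key}
There are $c_0,C>0$, depending only on $k$, such that the following holds for ASIP with $\e\le1$ and any $h_0\in\mathcal H$. Let $w_*$ be $\theta$-regular with $\sum_xZ_0(x)\sum_{y\ge x}w_*(y)<\infty$, and put $W=\sum_xw_*(x)Z_t(x)$. Then for all $t\ge0$ and all real $p$ with $1\le|p|\le c_0\theta^{-1/2}$,
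\[
\E\big[(W/\E W)^p\big]\le C\exp(Cp^4\theta^4t).
\]
\end{proposition}
\begin{proof}
The weight $w(x)=\sum_{y\ge x}w_*(y)$ is $\theta$-regular. Since $Z_t(x)\to0$ as $x\to-\infty$, we have $W=\sum_xw(x)u_t(x)$. For $0\le s\le t$ define
\[
w_s=e^{(t-s)A}w,\qquad W_s=\sum_xw_s(x)u_s(x),\qquad\pi_x=\frac{w_s(x)u_s(x)}{W_s},\qquad I=\sum_x\pi_x\pi_{x+1}.
\]
Then $\pi$ is a probability vector, $W_t=W$ and $W_0=\E W$. We choose $c_0\le1$ at the end of the proof. Until then, no constant depends on it. Put
\[
\ell=\frac{c_0^2}{p^2\theta^2},\qquad\ell_s=\min\big(\ell,\sqrt{1+t-s}\big),\qquad g(r)=g_s(r)=\ell_s\,e^{-\max(|r|,1)/\ell_s}.
\]
The assumption on $p$ gives $\theta\le|p|\theta\le c_0^2$ and $\theta\ell\ge1$, so $\ell_s\ge1$. Note that $g(0)=g(1)$. We study
\[
V_s=p\log W_s+\frac{Q_s}{\ell\,W_s^2},\qquad Q_s=\sum_{x,y}\cK(x,y)u_s(x)u_s(y),\qquad\cK(x,y)=w_s(x)w_s(y)g(x-y).
\]
The second term of $V_s$ lies in $[0,1]$. By Lemmas \ref{lem:HC}(iii) and \ref{lem:apriori}, the total variations of the $Z(x)$ on $[0,t]$ are summable against $w$ in expectation. Hence $W_s$ and $Q_s$ have finite variation, and the chain rule applies to $e^{V_s}$.

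Write each jump of $e^V$ as a term that is linear in the jump of $Z(x)$, plus a remainder. The drift of $e^V$ then takes the form $e^V(D_1+D_2)$. By Lemma \ref{lem:HC}(i), $D_1$ is the time derivative of $V$ along the deterministic flow $\partial_sZ=AZ$. The term $D_2$ collects the remainders.

\emph{The term $D_1$.} The sum $W_s$ is constant along the flow, and $A$ is symmetric. Therefore
\[
D_1=\frac1{\ell W_s^2}\sum_{x,y}\big[(\partial_s+A_x+A_y)\cK\big](x,y)\,u_s(x)u_s(y).
\]
Let $R_x=w_s(x+1)/w_s(x)$ and $r=x-y$. By symmetry we may take $r\ge0$. Since $\partial_sg\le0$,
\begin{equation}\label{eq:kernel}
\frac{(\partial_s+A_x+A_y)\cK}{[k]\,w_s(x)w_s(y)}\le R_+\big(g(r+1)-g(r)\big)+R_-\big(g(r-1)-g(r)\big),
\end{equation}
where $R_+=R_x+R_{y-1}^{-1}$ and $R_-=R_y+R_{x-1}^{-1}$. The right-hand side vanishes for $r=0$. For $r=1$ it equals $R_+(g(2)-g(1))\le-c$. For $r\ge2$ it equals
\[
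R_+\Delta g(r)+(R_--R_+)\big(g(r-1)-g(r)\big).
\]
By Lemma \ref{lem:LY}, both $R_x/R_y$ and $R_{x-1}/R_{y-1}$ are at least $\exp(-Cr/\ell_s^2)$. Hence $R_--R_+\le Cr/\ell_s^2$. Furthermore, $\Delta g(r)\le C/\ell_s$ and $0\le g(r-1)-g(r)\le e^{-(r-1)/\ell_s}$. So \eqref{eq:kernel} is at most $C/\ell_s$ for $r\ge2$. Altogether,
\begin{equation}\label{eq:D1}
D_1\le\ell^{-1}\big(-c_1I+C/\ell_s\big).
\end{equation}

\emph{The term $D_2$.} Suppose that $Z(x)$ jumps by $d$. Then $u(x)$ changes by $d$ and $u(x+1)$ changes by $-d$. Put $\zeta=w_s(x)d/W_s$ and $b=1-R_x$. We have $|b|\le2\theta$. We also have $|\zeta|\le C$, because $|d|\le C\e Z(x)\le Cu(x)$. The jump of $V$ equals
\[
\psi(\zeta)=p\log(1+b\zeta)+\frac{\gamma_0+\gamma_1\zeta+\gamma_2\zeta^2}{(1+b\zeta)^2}-\gamma_0,
\]
where $\gamma_0=Q_s/(\ell W_s^2)\le1$ and
\[
\gamma_1=\frac2\ell\sum_y\pi_y\big(g(x-y)-R_xg(x+1-y)\big),\qquad
\gamma_2=\frac{(1+R_x^2)g(0)-2R_xg(1)}\ell=\frac{b^2g(0)}\ell .
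\]
The function $g$ is $1$-Lipschitz and bounded by $\ell$, and $\theta\ell\ge1$. Thus $|\gamma_1|\le6\theta$ and $\gamma_2\le4\theta^2$. For small $c_0$ we have $|b\zeta|\le\frac12$. On the interval between $0$ and $\zeta$ it follows that $|\psi'|\le C|p|\theta$, $|\psi''|\le C|p|\theta^2$ and $|\psi|\le C$. Consequently
\[
e^{\psi(\zeta)}-1-\psi'(0)\zeta\le Cp^2\theta^2\zeta^2 .
\]
Multiply by the rates, sum over all jumps and use Lemma \ref{lem:HC}(ii). This gives
\begin{equation}\label{eq:D2}
D_2\le Cp^2\theta^2\sum_x\frac{w_s(x)^2\Gamma_x}{W_s^2}\le C_2p^2\theta^2I=\frac{C_2c_0^2}\ell\,I .
\end{equation}

Choose $c_0$ so small that also $C_2c_0^2\le c_1$. By \eqref{eq:D1} and \eqref{eq:D2}, the process
\[
\exp\Big(V_s-\frac C\ell\int_0^s\frac{\mathrm ds'}{\ell_{s'}}\Big)
\]
is a positive local supermartingale, and hence a supermartingale. The claim follows from $\ell^{-1}\int_0^t\ell_s^{-1}\dd s\le t/\ell^2+2\sqrt t/\ell\le1+2t/\ell^2$.
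\end{proof}

\begin{corollary}\label{cor:key}
In the setting of Proposition \ref{prop:key}, suppose that $n\ge1$, $2n\le p\le c_0\theta^{-1/2}$ and $p^4\theta^4t\le b$. Then $\|W/\E W-1\|_n\le C_{n,b}/p$.
\end{corollary}
\begin{proof}
Apply the inequality $|e^y-1|^n\le|y|^ne^{n|y|}\le C_np^{-n}(e^{py}+e^{-py})$ to $y=\log(W/\E W)$.
\end{proof}

The summability condition is preserved in time by Lemma \ref{lem:apriori}. So both results can be applied conditionally on the past at any fixed time.

\section{Hydrodynamic limits}\label{sec:hydro}
\subsection{ASIP}
\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Recall that $\E Z_t=e^{\e\bar h_t}$. After adding a constant to $h_0$, we may assume that $\bar h_t(x)=0$. Markov's inequality gives $\PP(Z_t(x)\ge e^r)\le e^{-r}$.

For the lower tail, let $\theta=3m\e$, $L=\lceil r/(2m\e)\rceil$ and
\[
W=\theta\sum_ye^{-\theta|y-x+L|}Z_t(y).
\]
The summability condition of Proposition \ref{prop:key} holds, because $Z_0\le e^{[2k]t}\E Z_t$ and $Z_0$ decays exponentially at $-\infty$. Let $W'$ be the part of the sum with $y>x$. The monotonicity of $Z_t$ and the hypothesis on $\bar h_t$ give
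\[
W\le CZ_t(x)+W',\qquad\E W\ge\E Z_t(x-L)\ge e^{-1-r/2-\e b},\qquad\E W'\le Ce^{-3r/2+\e b}.
\]
If $Z_t(x)\le e^{-r}$, then either $W'>e^{-r}$ or $W/\E W\le Ce^{\e b-r/2}$. Bound the first event by Markov's inequality, and the second by Proposition \ref{prop:key} with $p=-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:euler}]
Let $t=NT/\e$. We have $e^{\e\bar h_t(x)}=e^{-\kappa t}\,\mathrm E\,e^{\e h_0(x+\mathsf S_t)}$, where $\mathsf S$ is the random walk with generator $[k]\Delta$. For $a\in\R$,
\[
\frac1{\e N}\log\mathrm E\,e^{\e a\mathsf S_t}=\frac{2[k]T(\cosh\e a-1)}{\e^2}\to kTa^2,\qquad\frac{\kappa t}{\e N}\to k^3T .
\]
By the G\"artner--Ellis theorem, $\mathsf S_t/N$ satisfies a large deviation principle with speed $\e N$ and rate function $Y^2/(4kT)$. The initial profiles grow at most linearly, and they converge locally uniformly because they are monotone. Varadhan's lemma gives $\bar h_t(\lfloor NX\rfloor)/N\to H(T,X)$, again locally uniformly by monotonicity.

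The same exponential moments and Jensen's inequality give $|\bar h_t(y)|\le C(N+|y|)$. The function $H(T,\cdot)$ is finite and semiconvex, so it is locally Lipschitz. Therefore the hypothesis of Theorem \ref{thm:uniform} holds at $x=\lfloor NX\rfloor$ with a fixed $m$ and with $b=o(N)$. Take $r=\delta\e N$ and note that $\e^4t=o(\e N)$.
\end{proof}

\subsection{Dynamic ASIP}
\begin{proof}[Proof of Theorem \ref{thm:dyn}]
We have $2\le Z_t(x)\le Z_0(M)\le C$ and $\kappa\le CM^{-2}$. Let $t=M^2T$. By Lemma \ref{lem:HC}(i) and summation by parts,
\[
\cL\sum_{x=1}^{M-1}xZ(x)=[k]\big(Mu(M)-Z(M)+Z(0)\big)-\kappa\sum_{x=1}^{M-1}xZ(x).
\]
Taking expectations and integrating in time yields $\E\int_0^tu_s(M)\dd s\le CM$. A jump changes only one coordinate of $Z$, so
\begin{align*}
\cL\sum_{x=0}^{M-1}Z(x)Z(x+1)&\le[k]\sum_{x=1}^{M-1}\big(u(x+1)-u(x)\big)\big(Z(x-1)+Z(x+1)\big)\\
&\le Cu(M)-2[k]\sum_{x=1}^{M-1}u(x)u(x+1).
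\end{align*}
In the last step we used that each summand equals $e_{x+1}-e_x-2u(x)u(x+1)$, where $e_x=u(x)(Z(x-1)+Z(x))\ge0$. With Lemma \ref{lem:HC}(ii) we conclude that $\E\int_0^t\sum_x\Gamma_x\dd s\le CM$.

For $i\ge1$, let $y_i=M^{-1}\sum_{x=1}^{M-1}\sin(\pi ix/M)Z(x)$. By the bound just proven, the martingale part of $y_i$ has variance at most $C/M$. Its drift is given by
\[
M^2\cL y_i=-M^2\Big(2[k]\big(1-\cos\tfrac{\pi i}M\big)+\kappa\Big)y_i+M[k]\sin\tfrac{\pi i}M\,\big(Z(0)-(-1)^iZ(M)\big).
\]
So, in macroscopic time, $y_i$ converges in probability to the solution of
\[
\dot y_i=-(k\pi^2i^2+k^3\sigma^2)y_i+k\pi i\big(z(T,0)-(-1)^iz(T,1)\big),
\]
which is $\int_0^1z(T,X)\sin(\pi iX)\dd X$. Hence the bounded monotone functions $Z_t(\lfloor MX\rfloor)$ converge weakly, in probability, to the continuous function $z(T,\cdot)$. They also converge at both endpoints, so the convergence is uniform. Finally, apply the uniformly continuous function $\operatorname{arccosh}$.
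\end{proof}

\section{Convergence to the KPZ equation}\label{sec:kpz}
In this section we prove Theorem \ref{thm:kpz}. Constants may depend on $\rho$, on the bound on the initial data, on the order $n$ of a moment and on a time horizon $T_1$. We always take $\e$ small in terms of $n$.

By Lemma \ref{lem:HC}, the drift of $U$ is $BU$, where
\[
Bf(x)=a_+\big(f(x+1)-f(x)\big)+a_-\big(f(x-1)-f(x)\big),\qquad a_\pm=[k]e^{\pm\e m}.
\]
This operator generates a random walk with velocity $a_+-a_-=v$. We write $P_t=e^{tB}$. The estimates on $P_t$ that we need are in Appendix \ref{app:rw}. The rate of quadratic variation of $U(x)$ is $\widetilde\Gamma_x=e^{-2\e mx-2\nu t}\Gamma_x$. The monotonicity of $h$ reads
\begin{equation}\label{eq:mono}
U_t(y)\ge e^{-\e m(y-x)}U_t(x)\qquad\text{for }y\ge x .
\end{equation}
For $K\ge K_0=2m+1$ with $K\e\le1$, let $\omega_K(j)$ be the probability weights on $\Z$ proportional to $e^{-K\e|j|}$, and put
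\[
U^K_t(x)=\sum_j\omega_K(j)U_t(x+j).
\]
This is a sum of the kind considered in Proposition \ref{prop:key}, with $\theta=2K\e$. The same is true of $P_sU_t^K(x)$.

\subsection{Tightness}
By \eqref{eq:mono} we have $U\le CU^{K_0}$. Proposition \ref{prop:key} and \eqref{eq:rw1} therefore give, for $0<T\le T_1$,
\begin{equation}\label{eq:moment}
\|U_t(x)\|_n\le C\,\E U^{K_0}_t(x)\le CT^{-1/2}e^{a|X|}.
\end{equation}
By the local limit theorem and \eqref{eq:rw1} with $a+1$ in place of $a$, we also have
\begin{equation}\label{eq:mean}
\E U^{K_0}_t(x)\to(\hk_T*\mu)(X)
\end{equation}
when $\e\to0$ and the position of $(t,x)$ tends to $X$.

\begin{lemma}\label{lem:tight}
The fields $\cZ^\e$ are tight for uniform convergence on compact subsets of $(0,\infty)\times\R$, and their limit points are continuous.
\end{lemma}
\begin{proof}
Fix a compact rectangle, on which the constants may depend. Let $\tau\ge\e$ be small, and put $s=\tau\e^{-4}$ and $K=\tau^{-1/8}$. We apply Corollary \ref{cor:key} from time $t-s$, with $p=K$ and $\theta=2K\e$. This is allowed because $p^4\theta^4s=16$ and $p^2\theta\le2\e^{5/8}$. Using \eqref{eq:moment}, we obtain
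\[
\|U^K_t(x)-P_sU^K_{t-s}(x)\|_n\le C/K .
\]
Let $L=\lceil K^{-1/2}/\e\rceil$. The weights $\omega_K(j)$ with $|j|>L$ add up to at most $Ce^{-\sqrt K}$. Treating the other terms with \eqref{eq:mono}, we find that the positive parts of
\[
U_t(x)-U^K_t(x+L)\qquad\text{and}\qquad U^K_t(x-L)-U_t(x)
\]
have $L^n$-norm at most $CK^{-1/2}$. Next, \eqref{eq:rw2} and \eqref{eq:moment} give
\begin{equation}\label{eq:grad}
\|P_sU_{t-s}(y)-P_sU_{t-s}(x)\|_n\le C|y-x|\,s^{-1/2}e^{a\e^2|y-x|}.
\end{equation}
So $P_sU^K_{t-s}(x\pm L)$ may be replaced by $P_sU_{t-s}(x)$ at a cost of $C\e^{-1}s^{-1/2}\le C\tau^{1/2}$. Together these bounds show that
\begin{equation}\label{eq:short}
\|U_t(x)-P_sU_{t-s}(x)\|_n\le C\tau^{1/16}.
\end{equation}

Let $(t',x')$ be a second point with $0\le T'-T\le\tau^2$ and $|X'-X|\le\tau^2$. By \eqref{eq:short}, with the same earlier time $t-s$, the variable $U_{t'}(x')$ is within $C\tau^{1/16}$ of $P_{t'-t}P_sU_{t-s}(x')$ in $L^n$. By \eqref{eq:grad}, the latter is within $C\tau^{1/2}$ of $P_sU_{t-s}(x)$. Hence
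\[
\|\cZ^\e(T',X')-\cZ^\e(T,X)\|_n\le C\big(|T'-T|+|X'-X|+\e^2\big)^{1/32}.
\]

It remains to control very short times. The drift of $U(x)$ is at most $CU(x+1)$ in absolute value, $\widetilde\Gamma_x\le CU(x+1)^2$, and the jumps are at most $C\e U(x)$. We use the Burkholder--Rosenthal inequality, which bounds a martingale in $L^n$ by the root of its bracket and its largest jump. After absorbing the jump term, it gives
\[
\Big\|\sup_{t\le t'\le t+\e}|U_{t'}(x)-U_t(x)|\Big\|_n\le C\e^{1/2}.
\]
Now take $n$ large. Kolmogorov's chaining argument controls $\cZ^\e$ on a macroscopic grid of mesh of order $\e^2$. A union bound over the $O(\e^{-7})$ points $(t,x)\in\e\Z\times\Z$ in the rectangle shows that the oscillations on smaller scales tend to zero in probability.
\end{proof}

\subsection{The quadratic variation}
Fix $0<T_0<T_1$ and $\varphi\in C_c^\infty(\R)$, and write $\varphi_x=\varphi(\e^2(x+vt))$. Let $B^*$ be the adjoint of $B$. By Taylor's formula, $(\partial_t+B^*)\varphi_x=\e^4\varphi^\e(\e^2(x+vt))$, where the functions $\varphi^\e$ have uniformly bounded supports and converge uniformly to $k\varphi''$. With $t_0=\e^{-4}T_0$, the process
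\[
N^\e_T=\mu_T^\e(\varphi)-\mu_{T_0}^\e(\varphi)-\int_{T_0}^T\mu^\e_S(\varphi^\e)\dd S
\]
is a martingale with bracket $\langle N^\e\rangle_T=\e^4\int_{t_0}^t\sum_x\varphi_x^2\widetilde\Gamma_x\dd s$. By \eqref{eq:moment}, $N^\e_{T}$ is bounded in every $L^n$. By Burkholder's inequality, so is its bracket.

We identify the bracket with a discrete Tanaka formula for two copies of the field. A Tanaka formula was used for the same purpose in \cite{DDP}.

\begin{lemma}\label{lem:bracket}
As $\e\to0$, the difference $\langle N^\e\rangle_T-\beta^2\int_{T_0}^T\!\int\varphi^2(\cZ^\e)^2\dd X\dd S$ tends to zero in probability.
\end{lemma}
\begin{proof}
Let $f^\pm(x)=U(x)-e^{-\e(m\pm k)}U(x-1)=e^{-\e mx-\nu t}z^\pm(x)\ge0$. These fields have drift $Bf^\pm$, and Lemma \ref{lem:HC}(iii) says that
\begin{equation}\label{eq:Gamma}
\widetilde\Gamma_x=(1+O(\e))\big(f^+(x)f^-(x+1)+f^+(x+1)f^-(x)\big).
\end{equation}
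Suppose that $\varphi$ is supported in $(-R,R)$. All sums below run over sites with position in $[-R,R]$. Let $U^*$ be the supremum of $\cZ^\e$ on $[T_0,T_1]\times[-R-1,R+1]$, and let $\Xi=\e^4\int_{t_0}^t\sum_x\widetilde\Gamma_x\dd s$. Both variables are tight. For $U^*$ this is Lemma \ref{lem:tight}. For $\Xi$ it is the bound on the bracket, applied to a larger test function.

Fix $\delta\in(0,1)$ and take $\e\le\delta$. Put $\ell=\delta\e^{-2}$, $g(r)=\ell e^{-\max(|r|,1)/\ell}$ and
\[
Q=\sum_{x,y}\cK(x,y)f^+(x)f^-(y),\qquad\cK(x,y)=\varphi_x\varphi_y\,g(x-y).
\]
By telescoping, the sum of $f^\pm$ over an interval of length $L\ge1/\e$ is at most $C\e LU^*$. Therefore
\begin{equation}\label{eq:sums}
\sum_ye^{-|x-y|/\ell}f^\pm(y)\le C\e\ell\,U^*,\qquad\sum_{x,y}e^{-|x-y|/\ell}f^+(x)f^-(y)\le C\ell\,(U^*)^2 .
\end{equation}
In particular, $|\e^4Q|\le C\delta^2(U^*)^2$.

We apply Dynkin's formula to $\e^4Q$ on $[t_0,t]$. A jump of $U(x)$ by $d$ changes $Q$ by $\gamma_1d+\gamma_2d^2$. By \eqref{eq:sums} we have $|\gamma_1|\le C\e^2\ell^2U^*$. Since $g(0)=g(1)$,
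\[
\gamma_2=g(0)\big(\varphi_x-e^{-\e(m+k)}\varphi_{x+1}\big)\big(\varphi_x-e^{-\e(m-k)}\varphi_{x+1}\big)=O(\delta).
\]
Also $|d|\le C\e U^*$. So the martingale part of $\e^4Q$ has bracket at most $C\delta^4(U^*)^2\Xi$, and the terms $\gamma_2d^2$ contribute at most $C\delta\,\Xi$ to the integrated drift. The rest of the drift of $Q$ is the bilinear form in $f^+$ and $f^-$ with kernel
\[
(\partial_t+B^*_x+B^*_y)\cK=(a_++a_-)\varphi_x\varphi_y\,\Delta g(x-y)+O(\e^2)e^{-|x-y|/\ell}.
\]
By \eqref{eq:sums}, the last term contributes at most $C\delta(U^*)^2$. Finally,
\[
\Delta g(0)=0,\qquad\Delta g(\pm1)=-1+O(\ell^{-1}),\qquad\Delta g(r)=\ell^{-1}e^{-|r|/\ell}\big(1+O(\ell^{-2})\big)\quad\text{for }|r|\ge2 .
\]
By \eqref{eq:Gamma}, the terms with $|x-y|=1$ reproduce $-\langle N^\e\rangle_T$. We arrive at
\begin{equation}\label{eq:tanaka}
\langle N^\e\rangle_T=\int_{T_0}^T\sum_{|x-y|\ge2}\varphi_x\varphi_y\,\frac{e^{-\e^2|x-y|/\delta}}\delta\;\e f^+(x)\,\e f^-(y)\dd S+\delta\,\mathcal R_{\e,\delta},
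\end{equation}
where the variables $\mathcal R_{\e,\delta}$ are tight as $\e\to0$, uniformly in $\delta$.

Take a subsequence along which $\cZ^\e\to\cZ$. By Skorokhod's theorem we may assume that this holds almost surely. Summation by parts shows that the positive measures that give mass $\e f^\pm(x)$ to the position of $x$ converge vaguely to $(m\pm k)\cZ(S,X)\dd X$. The limiting product measure does not charge the diagonal. Using \eqref{eq:sums} for domination, we see that the integral in \eqref{eq:tanaka} tends to
\[
(m^2-k^2)\int_{T_0}^T\!\!\iint\varphi(X)\varphi(Y)\frac{e^{-|X-Y|/\delta}}\delta\,\cZ(S,X)\cZ(S,Y)\dd X\dd Y\dd S .
\]
Since $\cZ$ is continuous, this converges to $2(m^2-k^2)\int_{T_0}^T\int\varphi^2\cZ^2$ as $\delta\to0$.
\end{proof}

\subsection{Identification of the limit}
\begin{proof}[Proof of Theorem \ref{thm:kpz}]
Let $\cZ$ be a limit point. By \eqref{eq:moment}, \eqref{eq:mean} and Fatou's lemma,
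\begin{equation}\label{eq:limmom}
\|\cZ(T,X)\|_n\le C(\hk_T*\mu)(X).
\end{equation}
By Lemma \ref{lem:bracket} and uniform integrability, the process
\[
\int\varphi\,\big(\cZ(T,\cdot)-\cZ(T_0,\cdot)\big)\dd X-k\int_{T_0}^T\!\!\int\varphi''\cZ\dd X\dd S
\]
is a continuous martingale with bracket $\beta^2\int_{T_0}^T\int\varphi^2\cZ^2$, for all $\varphi$ and all $T_0>0$. This is the martingale problem for \eqref{eq:she}. For fields whose second moments grow at most exponentially in $X$, it is equivalent to the mild formulation, see \cite[Proposition 4.11]{BG}. So an extension of the probability space carries a white noise such that
\begin{equation}\label{eq:mild}
\cZ(T,X)=\big(\hk_{T-T_0}*\cZ(T_0,\cdot)\big)(X)+\beta\int_{T_0}^T\!\!\int\hk_{T-S}(X-Y)\cZ(S,Y)\,\mathcal W(\mathrm dS,\mathrm dY).
\end{equation}

Apply Corollary \ref{cor:key} to $P_{t-t_0}U^{K_0}_{t_0}(x)$ with $p=T_0^{-1/4}$, and let $\e\to0$. For small $T_0$ this gives
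\[
\big\|\big(\hk_{T-T_0}*\cZ(T_0,\cdot)\big)(X)-(\hk_T*\mu)(X)\big\|_2\le CT_0^{1/4}(\hk_T*\mu)(X).
\]
Hence we may let $T_0\to0$ in \eqref{eq:mild}. So $\cZ$ is a mild solution of \eqref{eq:she} that satisfies \eqref{eq:limmom}, and $\cZ=\cZ^\mu$ by uniqueness. The statement about logarithms follows from the strict positivity of $\cZ^\mu$.
\end{proof}

\section{The current at fixed asymmetry}\label{sec:current}
In this section we prove Theorem \ref{thm:current}. Here $\Lambda=\beta^4/(48k)=4\chi^2/(3k)$. Taylor's formula gives
\[
\frac\nu{2\e}=2k\chi\e+\Big(\frac{k(2k^2-1)}3\chi+\frac{2k}3\chi^2\Big)\e^3+O(\e^5),
\]
so that $j_\e(\rho)=(\nu-\Lambda\e^4)/(2\e)+O(\e^5)$. Moreover, $2\e J_t=\log U_t(0)+\nu t-\e h_0(0)$. Put $S=\e^4t$. It is therefore enough to prove the following. For each small $\delta>0$ and each sufficiently small fixed $\e$, with probability tending to one as $t\to\infty$,
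\begin{equation}\label{eq:goal}
-(\Lambda+C\delta^{1/5})S\le\log U_t(0)\le-(\Lambda-8\delta)S .
\end{equation}
Throughout this section, $C$ depends only on $k$ and $\rho$. The idea is to apply Theorem \ref{thm:kpz} on consecutive intervals of macroscopic length $T$. This is possible because that theorem needs no regularity of the initial data. The parameters are chosen in the order $\delta,T,\e$.

\subsection{A uniform version of the KPZ limit}
Let $\mathcal C$ be a vaguely closed set of measures on which $\int e^{-a|X|}\dd\mu$ is bounded. Let $I$ be a bounded interval and let $\Psi$ be bounded and upper semicontinuous. Since $\mathcal C$ is vaguely compact, Theorem \ref{thm:kpz} applied along subsequences gives
\begin{equation}\label{eq:unif}
\limsup_{\e\to0}\ \sup_{h_0:\ \mu_0^\e\in\mathcal C}\E\,\Psi\big(\mu^\e_T(I)\big)\le\sup_{\mu\in\mathcal C}\E\,\Psi\Big(\int_I\cZ^\mu(T,X)\dd X\Big).
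\end{equation}
The first moments of $\mu_T^\e(I)$ are bounded, so \eqref{eq:unif} also holds for $\Psi(z)=z^\gamma$ with $0<\gamma<1$. The bound is uniform over translations of the position coordinate, since a translation by less than $\e^2$ does not affect the limit.

Translate the positions so that site $0$ has position $0$ at the final time $t$. Let $\mu_n$ be the measure $\mu^\e_{nT}$ in these coordinates, and let $\cF_n$ be the past at that time. The assumption on the initial density means that $\log U_0(x)=o(|x|)$. Hence, for fixed $\e$ and $nT\le S$,
\begin{equation}\label{eq:subexp}
\mu_0([0,1])=e^{o(S)},\qquad\E\mu_n([X,X+1])\le e^{o(S+|X|)},\qquad\E U_t(y)\le e^{o(S+|y|)} .
\end{equation}
Adding a constant to $h$ multiplies $\mu_n$ by a constant. So, conditionally on $\cF_n$, we are free to normalize $\mu_n$.

\subsection{Upper bound}
We use fractional moments and coarse graining, a technique from the theory of directed polymers \cite{CV,Na}.

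Let $\mathcal C=\{\mu:\int e^{-\delta|X|}\dd\mu\le1\}$ and $\mathcal Y=\int_0^T\cZ^\mu(T,X)\dd X$. If $\mathsf B$ has density $\hk_T$, then
\[
e^{\delta|Y|}\int_0^T\hk_T(X-Y)\dd X\le\mathrm E\big[e^{\delta(T+|\mathsf B|)};\,|\mathsf B|\ge|Y|-T\big].
\]
For $k\delta\le\frac12$ and large $T$, this gives $\E\mathcal Y\le e^{2\delta T}$ on $\mathcal C$. It also shows that the contribution of $|Y|>RT$ to $\mathcal Y$ has mean at most $e^{-2\Lambda T}$, if $R$ is a large constant. Applying \eqref{eq:shape} to the remaining contribution, we get
\[
\lim_{T\to\infty}\ \sup_{\mu\in\mathcal C}\PP\big(\mathcal Y>e^{(4\delta-\Lambda)T}\big)=0 .
\]
Choose $L$ such that $2\sum_{i\in\Z}e^{-\delta L|i|/2}\le e^{\delta L}$, and let $\gamma=L/T$. By H\"older's inequality, $\E\mathcal Y^\gamma\le\frac32e^{(4\delta-\Lambda)L}$ on $\mathcal C$ for all large $T$.

Now define
\[
\mathsf m_j(n)=\mu_n\big([jT,(j+1)T)\big),\qquad\mathsf n_j(n)=\int e^{-\delta|X-jT|}\dd\mu_n .
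\]
For small $\e$, the bound \eqref{eq:unif} and the subadditivity of $z^\gamma$ give
\[
\E\big[\mathsf m_j(n+1)^\gamma\mid\cF_n\big]\le2e^{(4\delta-\Lambda)L}\,\mathsf n_j(n)^\gamma,\qquad
\mathsf n_j(n)^\gamma\le e^{\delta L}\sum_ie^{-\delta L|i-j|}\,\mathsf m_i(n)^\gamma .
\]
Starting from \eqref{eq:subexp}, we obtain by induction on $n$ that
\[
\E\,\mathsf m_j(n)^\gamma\le\exp\big(o(S)+(6\delta-\Lambda)Ln+\delta L|j|/2\big).
\]
By Markov's inequality, for any deterministic $n\le S/T$ and with probability tending to one,
\begin{equation}\label{eq:upper}
\mathsf n_0(n)\le e^{-\Lambda nT+7\delta S}.
\end{equation}
For $n=\lfloor S/T\rfloor$, the exponential moments of the random walk give $\E[U_t(0)\mid\cF_n]\le C_{\e,T}\,\mathsf n_0(n)$. One more application of Markov's inequality proves the upper bound in \eqref{eq:goal}.

\subsection{Lower bound}
Without attractiveness we cannot discard the mass outside a chosen block. Instead, we follow the block that is heaviest in a weighted sense. Let
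\[
\Theta_n=\max_{i\in\Z}e^{-|i|}\mu_n([i,i+1]),\qquad\xi_n=\log(\Theta_{n+1}/\Theta_n).
\]
By \eqref{eq:subexp}, the maximum is almost surely attained, say at $i_n$. Condition on $\cF_n$, move the origin to $i_n$, and normalize so that $[0,1]$ has mass one. Then $[i,i+1]$ has mass at most $e^{|i|}$. So the normalized measure lies in the vaguely closed set
\[
\mathcal C'=\Big\{\mu:\ \mu([0,1])\ge1,\ \int e^{-2|X|}\dd\mu\le C\Big\}.
\]
On $\mathcal C'$ we have $\int_0^1\cZ^\mu(T,X)\dd X\ge\inf_{X,Y\in[0,1]}\cG(T,X;Y)$. Also, $e^{\xi_n}$ is at least the normalized mass of $[0,1]$ one step later. By \eqref{eq:shape} and \eqref{eq:unif}, for large $T$ and small $\e$,
\begin{equation}\label{eq:step}
\PP\big(\xi_n\le-(\Lambda+\delta)T\mid\cF_n\big)\le\delta^2 .
\end{equation}

To control the exceptional event, let $W=\int e^{-2|X|}\dd\mu_{n+1}$, in the same coordinates and normalization. Then $W\le Ce^{\xi_n}$, and Jensen's inequality gives $\E[W\mid\cF_n]\ge e^{-CT}$. Proposition \ref{prop:key} applies to $W$ with $\theta=2m\e$ and $p=-1$. It yields $\E[e^{-\xi_n}\mid\cF_n]\le e^{CT}$. Combining this with \eqref{eq:step} and the Cauchy--Schwarz inequality, we find for the negative part $\xi_n^-$ that
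\[
\E\big[(\xi_n^-)^2\mid\cF_n\big]\le CT^2,\qquad\E\big[\xi_n^-\mid\cF_n\big]\le(\Lambda+C\delta)T .
\]
Take $n=\lfloor(1-\delta)S/T\rfloor$. Chebyshev's inequality for martingales and \eqref{eq:subexp} show that $\Theta_n\ge e^{-\Lambda nT-C\delta S}$ with probability tending to one. On the other hand,
\[
e^{|i_n|}\Theta_n=\mu_n([i_n,i_n+1])\le e^{\delta(|i_n|+1)}\mathsf n_0(n).
\]
So \eqref{eq:upper} gives $|i_n|\le C\delta S$. We conclude that, with probability tending to one, $\mu_n$ has mass at least $e^{-(\Lambda+C\delta)S}$ within distance $C\delta S$ of the origin.

We use the remaining time $s=\e^{-4}(S-nT)\sim\delta t$ to bring this mass to site $0$. Let
\[
K=\delta^{-1/5},\qquad L'=\Big\lceil\frac{4(\Lambda+1)S}{K\e}\Big\rceil .
\]
For small $\e$, the position of the site $-L'$ at time $t$ is within $\delta S$ of the origin. The random walk must therefore deviate from its mean by at most $C\delta S\e^{-2}$. By \eqref{eq:rw3}, this costs a factor of at most $e^{C\delta S}$. Hence, with probability tending to one,
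\[
\E\big[U^K_t(-L')\mid\cF_n\big]\ge e^{-(\Lambda+C\delta)S}.
\]
Apply Proposition \ref{prop:key} with $p=-1$ and $\theta=2K\e$. Since $\theta^4s\le C\delta^{1/5}S$, we get, with probability tending to one,
\[
\sum_j\omega_K(j)U_t(j-L')=U^K_t(-L')\ge e^{-(\Lambda+C\delta^{1/5})S}.
\]
By \eqref{eq:subexp}, the terms with $|j|>L'$ have total mean at most $e^{-2(\Lambda+1)S+o(S)}$. For small $\delta$ they are therefore negligible. By \eqref{eq:mono}, the other terms add up to at most $e^{2\e mL'}U_t(0)$, and $2\e mL'\le C\delta^{1/5}S$. This proves the lower bound in \eqref{eq:goal}, and with it Theorem \ref{thm:current}.\qed

\appendix
\section{A discrete Li--Yau inequality}
The following estimate is of Li--Yau type. See \cite{DKZ} for such estimates on graphs.

\begin{lemma}\label{lem:LY}
Let $\e\le1$, let $w$ be $1$-regular and put $f=e^{\tau A}w$. Then $\Delta\log f\ge-C/(1+\tau)$.
\end{lemma}
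\begin{proof}
Let $R_x=f(x+1)/f(x)\in[e^{-1},e]$ and $D_x=\Delta\log f(x)=\log(R_x/R_{x-1})$. From $\partial_\tau\log f(x)=[k](R_x+R_{x-1}^{-1})-[2k]$ we get
\[
\frac{\partial_\tau D_x}{[k]}=R_x\big(e^{D_{x+1}}-e^{D_x}\big)+R_{x-1}^{-1}\big(e^{D_{x-1}}-e^{D_x}\big)+\big(R_x+R_{x-1}^{-1}\big)(2\cosh D_x-2).
\]
Thus $\partial_\tau D_x\ge b_x^+(D_{x+1}-D_x)+b^-_x(D_{x-1}-D_x)+cD_x^2$, with bounded coefficients $b_x^\pm\ge0$. The function $d(\tau)=-(\frac12+c\tau)^{-1}$ solves $d'=cd^2$. So $E_x=D_x-d$ is bounded, is nonnegative at $\tau=0$, and satisfies
\[
\partial_\tau E_x\ge b_x^+(E_{x+1}-E_x)+b^-_x(E_{x-1}-E_x)+c(D_x+d)E_x .
\]
For large $C$, the function $e^{C\tau}E$ satisfies a linear differential inequality with bounded nonnegative coefficients. By Gr\"onwall's lemma, the supremum of its negative part is zero. Hence $D_x\ge d$.
\end{proof}

\section{Random walk estimates}\label{app:rw}
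Write $P_tf(x)=\sum_jp_t(j)f(x+j)$. Then $p_t$ is the law of the difference of two independent Poisson variables with means $a_\pm t$. For fixed $a$ and $T_1$, small $\e$ and $0<t\le T_1\e^{-4}$,
\begin{align}
&p_t(j)\le Ct^{-1/2}e^{-a\e^2|j-vt|},\qquad\sum_jp_t(j)e^{a\e^2|j-vt|}\le C,\label{eq:rw1}\\
&\sum_j|p_t(j+1)-p_t(j)|\,e^{a\e^2|j-vt|}\le Ct^{-1/2}.\label{eq:rw2}
\end{align}
Moreover, for all large $t$ and with constants depending only on $k$ and $\rho$,
\begin{equation}\label{eq:rw3}
p_t(j)\ge ct^{-1/2}\exp\big(-C(j-vt)^2/t\big)\qquad\text{if }|j-vt|\le ct .
\end{equation}
All three follow by exponential tilting. For $|\vartheta|\le1$, let $p_t^\vartheta$ be the law obtained by replacing $a_\pm$ with $a_\pm e^{\pm\vartheta}$. Then
\[
p_t(j)=p_t^\vartheta(j)\exp\big(-\vartheta(j-vt)+O(\vartheta^2t)\big),
\]
where the error term does not depend on $j$. A Poisson law of mean $\lambda$ is unimodal with maximum at most $C\lambda^{-1/2}$. So both $\max_jp_t^\vartheta(j)$ and $\sum_j|p_t^\vartheta(j+1)-p_t^\vartheta(j)|$ are at most $Ct^{-1/2}$. Taking $\vartheta=\pm a\e^2$, for which $|\vartheta|\le Ct^{-1/2}$, gives \eqref{eq:rw1} and \eqref{eq:rw2}. For \eqref{eq:rw3}, choose $\vartheta=O(|j-vt|/t)$ such that $p_t^\vartheta$ has mean $j$, and use the local limit theorem.

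\begin{thebibliography}{99}
\bibitem{AJRS} T.~Alberts, C.~Janjigian, F.~Rassoul-Agha, T.~Sepp\"al\"ainen, \emph{The Green's function of the parabolic Anderson model and the continuum directed polymer}, arXiv:2208.11255.
\bibitem{ACQ} G.~Amir, I.~Corwin, J.~Quastel, \emph{Probability distribution of the free energy of the continuum directed random polymer in $1+1$ dimensions}, Comm. Pure Appl. Math. 64 (2011), 466--537.
\bibitem{BC} G.~Barraquand, F.~Casini, \emph{Convergence of the KMP model to the KPZ equation}, arXiv:2507.19222.
\bibitem{BG} L.~Bertini, G.~Giacomin, \emph{Stochastic Burgers and KPZ equations from particle systems}, Comm. Math. Phys. 183 (1997), 571--607.
\bibitem{CGRS} G.~Carinci, C.~Giardin\`a, F.~Redig, T.~Sasamoto, \emph{Asymmetric stochastic transport models with $\mathcal U_q(\mathfrak{su}(1,1))$ symmetry}, J. Stat. Phys. 163 (2016), arXiv:1507.01478.
\bibitem{CD} L.~Chen, R.~C.~Dalang, \emph{Moments and growth indices for the nonlinear stochastic heat equation with rough initial conditions}, Ann. Probab. 43 (2015), 3006--3051.
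\bibitem{CV} F.~Comets, V.~Vargas, \emph{Majorizing multiplicative cascades for directed polymers in random media}, ALEA 2 (2006).
\bibitem{CGM} I.~Corwin, P.~Ghosal, K.~Matetski, \emph{Stochastic PDE limit of the dynamic ASEP}, Comm. Math. Phys. 380 (2020), arXiv:1906.04069.
\bibitem{CST} I.~Corwin, H.~Shen, L.-C.~Tsai, \emph{ASEP$(q,j)$ converges to the KPZ equation}, Ann. Inst. Henri Poincar\'e Probab. Stat. 54 (2018), arXiv:1602.01908.
\bibitem{DDP} S.~Das, H.~Drillick, S.~Parekh, \emph{KPZ equation limit of sticky Brownian motion}, arXiv:2304.14279.
\bibitem{DKZ} D.~Dier, M.~Kassmann, R.~Zacher, \emph{Discrete versions of the Li--Yau gradient estimate}, arXiv:1701.04807.
\bibitem{Gab} S.~Gabriel, \emph{Equilibrium fluctuations of the weakly asymmetric inclusion process}, arXiv:2608.29957.
\bibitem{Gar} J.~G\"artner, \emph{Convergence towards Burgers' equation and propagation of chaos for weakly asymmetric exclusion processes}, Stochastic Process. Appl. 27 (1988), 233--260.
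\bibitem{Ha} T.~E.~Harris, \emph{Nearest-neighbor Markov interaction processes on multidimensional lattices}, Adv. Math. 9 (1972), 66--89.
\bibitem{JRS} C.~Janjigian, F.~Rassoul-Agha, T.~Sepp\"al\"ainen, \emph{Ergodicity and synchronization of the Kardar--Parisi--Zhang equation}, arXiv:2211.06779.
\bibitem{Na} M.~Nakashima, \emph{Free energy of directed polymers in random environment in $1+1$-dimension at high temperature}, Electron. J. Probab. 24 (2019).
\bibitem{RW} F.~Redig, C.~Wagenaar, \emph{Hydrodynamic limits of the asymmetric Brownian energy process and its dynamic generalization}, arXiv:2611.06361.
\bibitem{Wa} C.~Wagenaar, \emph{Dynamic generalizations of the Asymmetric Inclusion Process, Asymmetric Brownian Energy Process and their Dualities}, arXiv:2502.12709.
\end{thebibliography}
\end{document}
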